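# Counted Unfounded Sets for Circumscription in Two-Variable Logic with Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Introduced by McCarthy in 1980, circumscription draws conclusions from those models of a sentence in which some designated predicates are minimal. When only unary predicates are minimised or fixed, its complexity is known for several description logics, for the two-variable fragment and for the guarded fragment. For the two-variable fragment with counting, C², Lutz and Manière proved decidability and left the complexity open. We settle this question with a notion resembling the unfounded sets that Cabalar, Fandinno and Fariñas del Cerro defined for epistemic logic programs, in which one world may be weakened in several ways at once. We attach a cardinal to each weakening and show that the minimal models are those admitting no such *counted unfounded set*. The main result is that circumscribed consequence in C² is co2NExp-complete, over arbitrary, countable or finite structures. Hardness already holds for the description logic $\mathcal{ALCIF}$ with two minimised concept names. We also prove that querying is $\Pi^p_2$-complete in data complexity.

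## 1 Introduction

*Circumscription*, due to McCarthy [16], makes classical logic non-monotonic by keeping only the models in which certain predicates cannot be made smaller. For instance, take the sentence

$$\forall x\,(a(x)\vee b(x))\ \wedge\ (\forall x\,a(x)\leftrightarrow\forall x\,b(x)) \tag{1}$$

and minimise $a$ and $b$. Call a model *saturated* when all its elements satisfy both predicates. The saturated model with one element is minimal. Larger ones are not, since some elements can give up $a$ while the others give up $b$.

A standard way to keep circumscription decidable is to start from a decidable logic and let all non-unary predicates vary. Under this restriction, Bonatti, Lutz and Wolter [5] proved that consequence is coNExp$^{\rm NP}$-complete for the description logics $\mathcal{ALCIO}$ and $\mathcal{ALCQO}$. Neither logic combines inverse roles with counting. For $\mathcal{ALCIF}$, which does, decidability was obtained later [4]. Lutz and Manière [15] then studied the main decidable fragments of first-order logic. They proved coNExp$^{\rm NP}$-completeness for the two-variable fragment FO² and Tower-completeness for the guarded fragment. For C², which contains all the description logics just mentioned, they proved decidability by a reduction to Boolean algebra with Presburger arithmetic, and left the complexity of both consequence and querying open. To our knowledge, the lower bound for C² has remained coNExp$^{\rm NP}$, and no elementary upper bound has been published.

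The difficulty is that the argument for FO² relies on cloning elements, which counting quantifiers prevent. Consider this variant of (1):

$$\forall x\,(a(x)\wedge b(x))\ \vee\ \big(\forall x\,(a(x)\leftrightarrow\neg b(x))\wedge \mathit{Bij}\big) \tag{2}$$

where $\mathit{Bij}$ says that a varying relation is a bijection from $a$ onto $b$. A saturated model is now minimal exactly when its size is finite and odd. Thus, adding one element may either create or destroy minimality.

There is a parallel in epistemic logic programming. Sentence (1) is the first-order reading of the program $\{a\vee b,\ a\leftarrow\mathbf K b,\ b\leftarrow\mathbf K a\}$. To reject its world view $[\{a,b\}]$, Cabalar, Fandinno and Fariñas del Cerro [7] defined an unfounded set as a collection of pairs, each consisting of a world and some atoms to be removed from it. Two features of their definition have counterparts here. The same world may occur in several pairs, and the pairs interact through the set of all atoms removed anywhere. Our first contribution is a similar notion in which every pair has a multiplicity.

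Our notion can be used to describe both complexity bounds. For the upper bound, counted unfounded sets are the solutions of linear systems with doubly exponentially many unknowns but only exponentially many equations, and the cost of eliminating the unknowns is governed by the latter number. For the lower bound, we force a single world to split into exponentially many weakenings in prescribed proportions. This replaces the parity test in (2) by tests modulo doubly exponentially many primes. Our main result is that the two bounds meet at co2NExp.

We proceed as follows. Section 2 recalls the logics involved, and Section 3 describes how often each world can occur in a model. Section 4 defines counted unfounded sets. Section 5 presents the complexity results, and Section 6 concludes. Proofs are given in the appendices.

## 2 Background

The logic C² is first-order logic with equality, constants, unary and binary predicates, the two variables $x,y$, and counting quantifiers $\exists_{\ge k}$, $\exists_{\le k}$, $\exists_{=k}$ with $k$ in binary.

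A *pattern* $\mathsf{CP}=(\prec,M,F)$ consists of disjoint finite sets $M$ and $F$ of unary predicates, called *minimised* and *fixed*, and a strict partial order $\prec$ of priorities on $M$. All other predicates vary. Following [5,15], we write $\mathfrak B<\mathfrak A$ when the two structures have the same domain, agree on the constants and on $F$, and satisfy:

- for every $P\in M$ with $P^{\mathfrak B}\not\subseteq P^{\mathfrak A}$, there is $Q\prec P$ with $Q^{\mathfrak B}\subsetneq Q^{\mathfrak A}$;
- for some $P\in M$, we have $P^{\mathfrak B}\subsetneq P^{\mathfrak A}$ and $Q^{\mathfrak B}=Q^{\mathfrak A}$ for all $Q\prec P$.

A model $\mathfrak A$ of $\varphi$ is *minimal* if $\varphi$ has no model $\mathfrak B<\mathfrak A$. *Circumscribed consequence* asks whether $\varphi\models_{\sf CP}\psi$, that is, whether $\psi$ holds in all minimal models of $\varphi$. A minimal model falsifying $\psi$ is a *countermodel*.

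We may assume that $\varphi$ and $\psi$ have no constants. Indeed, a constant $c$ can be replaced by a fixed predicate $P_c$, adding $\exists_{=1}x\,P_c(x)$ to $\varphi$ and rewriting atoms such as $R(x,c)$ into $\exists y\,(P_c(y)\wedge R(x,y))$.

A *database* $\mathcal D$ is a finite set of ground atoms whose constants denote themselves. *Circumscribed querying* asks whether $\varphi\wedge\mathcal D\models_{\sf CP}\psi$ for a ground atom $\psi$. For *data complexity*, $\varphi$, $\psi$, $\mathsf{CP}$ and the available predicates are fixed.

In $\mathcal{ALCIF}$, unary and binary predicates are called *concept names* and *role names*. Concepts are built from concept names with the Boolean operators, $\exists R.C$ and $\forall R.C$, where $R$ is a role name $r$ or its inverse $r^-$. A *TBox* is a finite set of inclusions $C\sqsubseteq D$ and statements $\mathrm{func}(R)$, which say that $R$ is a partial function. Every TBox translates into an equivalent C² sentence of linear size.

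*Exponential* means at most $2^{p(n)}$ for a polynomial $p$ in the input size $n$, and similarly for doubly and triply exponential. The class 2NExp is nondeterministic doubly exponential time.

## 3 Counted views of C² sentences

Fix a finite set $U$ of unary predicates. The *world* of an element is the set of predicates in $U$ that it satisfies. A belief view in the sense of [7] is a set of worlds. We also need to record how often each world occurs.

**Definition 1 (Counted view).** A *(counted) view* $\mathbb W$ assigns a cardinal $\mathbb W(T)$ to every $T\subseteq U$. The view of a structure assigns to $T$ the number of elements with world $T$. By $\mathrm{VW}[\chi]$ we denote the class of views of models of $\chi$. □

**Definition 2 (System).** A *system* is a finite set of equations

$$k+\sum_{v\in V}v\;=\;k'+\sum_{v\in V'}v,$$

where $k,k'\in\mathbb N$ and $V,V'$ are finite sets of variables ranging over cardinals. There is a *visible* variable $w_T$ for each $T\subseteq U$, and the other variables are *hidden*. The *width* of the system is its number of equations plus $2^{|U|}$.

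A view $\mathbb W$ *satisfies* the system if some solution has $w_T=\mathbb W(T)$ for all $T$. A finite family of systems *defines* the views satisfying at least one of its members. □

**Example 1.** For $U=\{a,b\}$, two systems define the views of (2). The first says that $w_{\{a,b\}}=1+z$. The second says that $w_{\{a\}}=w_{\{b\}}=1+z$. Each sets the remaining visible variables to $0$. □

**Theorem 1.** *Given a C² sentence $\chi$ and a set $U$, one can compute in doubly exponential time a family of systems of exponential width that defines $\mathrm{VW}[\chi]$.* □

Presburger descriptions of the cardinalities in finite or countable models of C² are known [2,3,14], and our proof uses the technique of Pratt-Hartmann [17]. We give it in full because we need the bound on the width, as well as arbitrary cardinals.

## 4 Founded views of circumscribed sentences

From now on, $U=M\cup F$. An unfounded set in [7] contains pairs $\langle X,T\rangle$, meaning that the atoms $X$ are removed from world $T$. Equivalently, it contains here-and-there pairs $\langle H,T\rangle$ with $H=T\setminus X$. We use the second form, since priorities also allow a world to gain predicates.

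**Definition 3 (Counted unfounded set).** Let $\mathbb S$ assign a cardinal to every pair $\langle H,T\rangle$ of worlds, and put

$$\mathbb S^h(H)=\sum_T\mathbb S(H,T),\qquad \mathbb S^t(T)=\sum_H\mathbb S(H,T),$$

$$Y^-=\bigcup_{\mathbb S(H,T)>0}T\setminus H,\qquad Y^+=\bigcup_{\mathbb S(H,T)>0}H\setminus T .$$

We call $\mathbb S$ a *counted unfounded set* for $\varphi$ and $\mathsf{CP}$ when:

1. $\mathbb S^h\in\mathrm{VW}[\varphi]$;
2. $(Y^-\cup Y^+)\cap F=\emptyset$;
3. every $P\in Y^+$ has some $Q\prec P$ in $Y^-\setminus Y^+$;
4. some $P\in Y^-\setminus Y^+$ has no $Q\prec P$ in $Y^-\cup Y^+$. □

Without priorities, conditions 3 and 4 just say that $Y^+=\emptyset$ and $Y^-\ne\emptyset$. The set $Y^-$ then corresponds to the shared set $Y$ of [7].

**Definition 4 (Founded view).** A view is *unfounded* if it equals $\mathbb S^t$ for some counted unfounded set $\mathbb S$, and *founded* otherwise. □

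**Example 1 (continued).** Let $\mathbb W$ consist of $m$ copies of $\{a,b\}$. For sentence (2), a counted unfounded set with $\mathbb S^t=\mathbb W$ must use exactly the pairs $\langle\{a\},\{a,b\}\rangle$ and $\langle\{b\},\{a,b\}\rangle$. These are the two pairs that refute $[\{a,b\}]$ in [7]. Condition 1 additionally requires equal multiplicities, so $\mathbb W$ is founded iff $m$ is finite and odd. □

**Proposition 1.** *A model of $\varphi$ is minimal iff its view is founded.* □

Conditions 2–4 depend only on $Y^-$ and $Y^+$. Once these two sets are chosen, all remaining requirements are linear.

**Corollary 1.** *A family of systems of exponential width defining the unfounded views can be computed in doubly exponential time.* □

Using a single infinite value in place of arbitrary cardinals would give wrong answers, as the next example shows.

**Example 2.** Fix $p$ and minimise $z$. Let $\varphi$ say that $r$ is an injective, non-surjective function from $p$ to $p$, and that either $\forall x\,z(x)$ holds or $s$ is an injective function from the domain into $p$. Then $p$ is infinite, and $z$ is non-empty in a minimal model iff the domain has larger cardinality than $p$. Hence $\forall x\,\neg z(x)$ has countermodels, but none of them is countable. □

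## 5 The complexity of circumscription with counting

By Proposition 1, a countermodel exists iff some view in $\mathrm{VW}[\varphi\wedge\neg\psi]$ is founded. We therefore have to compare two families of systems of exponential width.

**Theorem 2.** *Deciding $\varphi\not\models_{\sf CP}\psi$ for C² sentences is in 2NExp. If a countermodel exists, there is one in which the number of occurrences of each world is either at most triply exponential or equal to $\aleph_i$ with $i$ at most exponential. The same holds when only finite, or only countable, structures are admitted.* □

For hardness we generalise Example 1. The candidate model is saturated, so it carries no information other than its size $m$. We read $m$ as a truth assignment, through the primes dividing it. The sentence is designed so that, for large $m$, a counted unfounded set exists exactly when the residues of $m$ reveal a false clause.

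**Theorem 3.** *For each language $L$ in 2NExp, one can compute in polynomial time, from a word $w$, an $\mathcal{ALCIF}$ TBox $\mathcal T_w$ with concept names $Z$ and $N$ such that the following are equivalent:*

1. *$w\in L$;*
2. *$Z$ is non-empty in some minimal model of $\mathcal T_w$;*
3. *$Z$ is non-empty in some finite minimal model of $\mathcal T_w$.*

*Here the pattern has no priorities and no fixed predicates, and $M$ is any set of concept names of $\mathcal T_w$ that contains $Z$ and $N$.* □

In particular, we may minimise just two concept names, or all of them. The two theorems together answer the question of [15].

**Main Theorem.** *Circumscribed consequence and circumscribed querying in C² are co2NExp-complete. This holds over arbitrary, countable and finite structures.* □

It also follows that concept satisfiability under circumscription, with varying roles, is 2NExp-complete for every description logic between $\mathcal{ALCIF}$ and $\mathcal{ALCHOIQ}$, since these translate into C². Moreover, the triply exponential bound in Theorem 2 cannot be lowered.

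**Proposition 2.** *There are $\mathcal{ALCIF}$ TBoxes of size polynomial in $n$ for which $\forall x\,\neg Z(x)$ has a finite countermodel, while every countermodel has at least $2^{2^{2^n}}$ elements.* □

Finally, counting has no effect on data complexity. Figure 1 compares the three fragments.

**Theorem 4.** *Circumscribed querying in C² is $\Pi^p_2$-complete in data complexity.* □

| Logic | Consequence | Querying, data complexity |
|---|---|---|
| FO² [15] | coNExp$^{\rm NP}$-complete | $\Pi^p_2$-complete |
| Guarded fragment [15] | Tower-complete | elementary, with $k$-Exp-hard cases for all $k$ |
| C² [15] | decidable | decidable |
| C², this paper | co2NExp-complete | $\Pi^p_2$-complete |

**Fig. 1.** Circumscription with unary minimised and fixed predicates.

## 6 Conclusions

With counted unfounded sets, which resemble the epistemic unfounded sets of [7], we have obtained a numerical characterisation of minimal models and used it to determine the complexity of circumscribed C². Consequence and querying are co2NExp-complete, and querying is $\Pi^p_2$-complete in data complexity. The rise from FO² has a single cause: with counting, minimality can test the residues of the size of a model. Our results do not cover logics with complex role inclusions, such as $\mathcal{SROIQ}$, which we leave for future work.

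## A Proof of Theorem 1

We first reduce satisfaction to local conditions, and then count the elements meeting each condition. Stars and colours are used as in [17], and the three-block construction comes from [11].

Express all quantifiers of $\chi$ through $\exists_{\ge k}$ with $k\ge1$. Repeatedly replace an innermost quantified subformula by a fresh unary predicate, exchanging $x$ and $y$ in its definition if necessary. This gives, in polynomial time, a sentence

$$\forall x\,\alpha(x)\ \wedge\ \bigwedge_h\forall x\,\big(P_h(x)\leftrightarrow\exists_{\ge k_h}y\ \gamma_h(x,y)\big) \tag{3}$$

with $\alpha$ and all $\gamma_h$ quantifier-free. Sentence (3) implies $\chi$, and every model of $\chi$ expands to a model of (3). Let $\delta=\sum_hk_h$. Extend the signature with $U$, a binary predicate $f$ and $\lceil\log_2(\delta^2+1)\rceil$ unary *colour* predicates.

A *1-type* is a complete atomic description of one element. A *2-type* $\tau$ is such a description of an ordered pair of distinct elements, including their 1-types, and $\tau^{-1}$ describes the reversed pair. We call $\tau$:

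- *sending* if it contains $f(x,y)$;
- *mutual* if both $\tau$ and $\tau^{-1}$ are sending, and *silent* if neither is;
- *legal* if both $\tau$ and $\tau^{-1}$ satisfy $\gamma_h(x,y)\to P_h(x)\vee f(x,y)$ for every $h$.

Two elements are *partners* if their 2-type is mutual.

A *star* is a pair $(\pi,\sigma)$ of a 1-type and a multiset of sending 2-types starting in $\pi$. The star of an element $a$ consists of its 1-type and the sending 2-types of the pairs $(a,b)$. Let $n_h$ be the number of members of $\sigma$ satisfying $\gamma_h(x,y)$, plus one if $\pi$ satisfies $\gamma_h(x,x)$. The star is *legal* if $|\sigma|\le\delta$, $\pi$ satisfies $\alpha$, and, for each $h$, $\pi$ contains $P_h(x)$ iff $n_h\ge k_h$.

A structure is *legal* if all its 2-types and stars are legal. It is *separated* if, for every element, that element and its partners have pairwise different 1-types.

**Lemma 1.** *Every legal structure satisfies $\chi$. Every model of $\chi$ has a legal separated expansion.*

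*Proof.* Take a legal structure. If $P_h(a)$ holds, the star of $a$ provides $k_h$ witnesses for $\gamma_h(a,y)$. Otherwise, legality of the 2-types puts every witness $b\neq a$ in the star, so there are fewer than $k_h$ witnesses. Thus (3) holds.

Conversely, expand a model of $\chi$ to a model of (3). For each $a$ and $h$, select $k_h$ witnesses if $P_h(a)$ holds, and all witnesses otherwise. Let $f(a,b)$ hold when $b\ne a$ was selected for $a$. The result is legal. Each element has at most $\delta$ partners, so at most $\delta^2$ other elements lie within distance two of it in the partner graph. A greedy colouring with $\delta^2+1$ colours, along a well-order of the domain, makes the structure separated. □

Put $\theta=3\delta+2$. A *frame* consists of:

- a finite structure $K$, possibly empty, whose 2-types are legal;
- a legal star $(\pi_c,\sigma_c)$ for each $c\in K$, where $\pi_c$ is the 1-type of $c$;
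- a set $\Lambda$ of 1-types, any two of which, equal or not, are joined by a legal silent 2-type.

We require that $K$ and $\Lambda$ are not both empty.

A *profile* for the frame is a tuple $\rho=(\pi,\mu,(\tau_c)_{c\in K})$ with $\pi\in\Lambda$ such that:

- $\mu$ is a multiset of legal sending 2-types from $\pi$ to members of $\Lambda$, and its mutual members end in 1-types different from one another and from $\pi$;
- each $\tau_c$ is a legal 2-type from $\pi$ to $\pi_c$;
- $\pi$, together with $\mu$ and the sending $\tau_c$, forms a legal star.

Let $n_{c,\tau}$ count the pairs $(c,c')$ in $K$ of 2-type $\tau$, and let $n_T$ count the elements of $K$ with world $T$. The *system of the frame* has hidden variables $z_\rho$ and $s_\pi$, and the following equations, where the sums range over profiles:

$$n_{c,\tau}+\sum_{\rho:\ \tau_c=\tau^{-1}}z_\rho=\sigma_c(\tau)\qquad(c\in K,\ \tau\text{ sending}) \tag{4}$$

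$$\sum_{\rho:\ \tau\in\mu}z_\rho=\sum_{\rho:\ \tau^{-1}\in\mu}z_\rho\qquad(\tau\text{ mutual}) \tag{5}$$

$$\sum_{\rho\text{ with 1-type }\pi}z_\rho=\theta+s_\pi\qquad(\pi\in\Lambda) \tag{6}$$

$$w_T=n_T+\sum_{\rho\text{ with world }T}z_\rho\qquad(T\subseteq U). \tag{7}$$

**Lemma 2.** *Let $\mathfrak A$ be legal and separated, let $C$ be a finite set of its elements, and let $t$ be the number of 1-types. The view of $\mathfrak A$ satisfies the system of a frame in which $K$ is a substructure of $\mathfrak A$ containing $C$, with $|K|\le|C|+\theta t$.*

*Proof.* Let $\Lambda$ contain the 1-types occurring at least $\theta$ times outside $C$. Let $K$ consist of $C$ and all elements whose 1-type is not in $\Lambda$, with their stars in $\mathfrak A$.

For $\pi,\pi'\in\Lambda$, choose $\theta$ elements of each type. They form at least $\theta(\theta-1)$ ordered pairs of distinct elements, of which at most $2\theta\delta$ are not silent. As $\theta-1>2\delta$, some pair is silent. So we have a frame.

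Each $a\notin K$ determines a profile, in which $\mu$ lists its sending 2-types towards elements outside $K$ and $\tau_c$ is the 2-type of $(a,c)$. Let $z_\rho$ count the elements with profile $\rho$. Equations (4), (6) and (7) hold by construction, for suitable $s_\pi$. By separation, the pairs outside $K$ of a mutual type $\tau$ form a bijection between the two sets counted in (5). □

**Lemma 3.** *A view satisfying the system of a frame is the view of a legal structure extending $K$.*

*Proof.* Take a solution. For each profile $\rho$, add to $K$ a set of $z_\rho$ new elements with the 1-type of $\rho$, joined to each $c\in K$ by $\tau_c$. By (4), each $c$ obtains the star $(\pi_c,\sigma_c)$. We assign 2-types to pairs of new elements in three steps.

First, for each pair $\{\tau,\tau^{-1}\}$ of mutual types, use (5) to match the elements requiring $\tau$ with those requiring $\tau^{-1}$. Matched elements are distinct because their 1-types differ. No pair is assigned twice, because $\mu$ has at most one mutual member ending in any given 1-type.

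Second, use (6) to divide the new elements of each 1-type into blocks $0,1,2$, each of size at least $\delta$. Let $a$ be in a block $i$. For each non-mutual member of its multiset $\mu$, choose a target of the required 1-type in block $i+1 \bmod 3$. As $|\mu|\le\delta$, these targets can be chosen distinct from one another and from the elements matched with $a$ in the first step. No target of $a$ chooses $a$, since it chooses in blocks numbered $i+2\bmod 3$.

Third, give each remaining pair a legal silent 2-type. All 2-types are now legal, and every new element has the legal star described by its profile. □

*Proof of Theorem 1.* By Lemmas 1–3 with $C=\emptyset$, the systems of the frames with $|K|\le\theta t$ define $\mathrm{VW}[\chi]$. The number of 2-types, $\delta$ and $|K|$ are exponential, and hence so is the number of equations. Frames and profiles are objects of exponential size, so they can be listed and checked in doubly exponential time. □

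## B Proofs of Proposition 1 and Corollary 1

*Proof of Proposition 1.* For structures $\mathfrak B,\mathfrak A$ on the same domain, let $\mathbb S(H,T)$ count the elements with world $H$ in $\mathfrak B$ and world $T$ in $\mathfrak A$. Then $\mathbb S^h$ and $\mathbb S^t$ are the views of $\mathfrak B$ and $\mathfrak A$. Moreover, $P\in Y^+$ iff $P^{\mathfrak B}\not\subseteq P^{\mathfrak A}$, and $P\in Y^-$ iff $P^{\mathfrak A}\not\subseteq P^{\mathfrak B}$. Conditions 2–4 therefore hold iff $\mathfrak B<\mathfrak A$. In particular, a non-minimal model has an unfounded view.

Conversely, suppose that the view of $\mathfrak A$ is $\mathbb S^t$ for a counted unfounded set $\mathbb S$. Take a model $\mathfrak B'$ of $\varphi$ with view $\mathbb S^h$. Divide the elements of $\mathfrak A$ with world $T$ into parts of sizes $\mathbb S(H,T)$, one for each $H$. Likewise, divide the elements of $\mathfrak B'$ with world $H$ into parts of sizes $\mathbb S(H,T)$, one for each $T$. Bijections between corresponding parts carry $\mathfrak B'$ to a model $\mathfrak B$ on the domain of $\mathfrak A$. The counts for $\mathfrak B,\mathfrak A$ are given by $\mathbb S$, so $\mathfrak B<\mathfrak A$. □

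*Proof of Corollary 1.* We build one system for each system that Theorem 1 gives for $\varphi$ and each pair $Y^-,Y^+\subseteq U$ satisfying conditions 2–4. Rename each $w_H$ as a hidden variable $w'_H$. Introduce variables $s_{H,T}$, with the equation $s_{H,T}=0$ unless $T\setminus H\subseteq Y^-$ and $H\setminus T\subseteq Y^+$. Add

$$w'_H=\sum_Ts_{H,T},\qquad w_T=\sum_Hs_{H,T},$$

$$\sum_{H,T:\ P\in T\setminus H}s_{H,T}\ge1\quad(P\in Y^-),\qquad \sum_{H,T:\ P\in H\setminus T}s_{H,T}\ge1\quad(P\in Y^+).$$

Each inequality becomes an equation with a fresh slack variable. These systems restate Definitions 3 and 4, and each has exponentially many equations. □

## C Proof of Theorem 2

We first remove the infinite cardinals and then the hidden variables. Throughout, systems have width at most $d$.

A *shape* is a chain $X_1\supseteq\dots\supseteq X_d\supseteq X_{d+1}=\emptyset$ of sets of visible variables. A view *has* this shape if its values outside $X_1$ are finite and there are infinite cardinals $\kappa_1<\dots<\kappa_d$ such that its value on $X_j\setminus X_{j+1}$ is $\kappa_j$. Every view has a shape.

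Fix a shape and a system $E$. A set of variables is *balanced* if, in each equation, it meets both sides or neither. Unions of balanced sets are balanced, so there is a largest balanced set $B_j$ whose visible variables lie in $X_j$. It can be computed in polynomial time: start with $X_j$ and all hidden variables and, while some equation is met on one side only, delete the variables of that side. Clearly $B_1\supseteq\dots\supseteq B_d$. Put $B_{d+1}=\emptyset$, and let $E^{\rm fin}$ consist of the equations that do not meet $B_1$.

**Lemma 4.** *A view of the given shape satisfies $E$ iff $X_j\subseteq B_j$ for all $j$ and $E^{\rm fin}$ has a solution in $\mathbb N$ agreeing with the view outside $X_1$.*

*Proof.* Take a solution of $E$ agreeing with the view. For infinite $\kappa$, the set $V_\kappa$ of variables with value at least $\kappa$ is balanced, because a finite sum reaches $\kappa$ iff one of its terms does. The visible part of $V_{\kappa_j}$ is $X_j$, so $X_j\subseteq V_{\kappa_j}\subseteq B_j$. The visible part of $V_{\aleph_0}$ is $X_1$, so $V_{\aleph_0}\subseteq B_1$. Hence all variables of $E^{\rm fin}$ have finite values.

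Conversely, extend a solution of $E^{\rm fin}$ by giving value $\kappa_j$ to the variables in $B_j\setminus B_{j+1}$, and value $0$ to any hidden variable still unassigned. The visible part of $B_j$ is exactly $X_j$, so this agrees with the view. For an equation outside $E^{\rm fin}$, take the largest $j$ such that $B_j$ meets it. Both its sides then have value $\kappa_j$. □

The next lemma uses a standard decomposition of integer cones (see, e.g., [8]).

**Lemma 5.** *Given a system of size $\ell$, one can compute in time $\ell^{O(1)}2^{d^{O(1)}}$ a Boolean combination of linear inequalities and congruences in the visible variables that holds over $\mathbb N$ iff the hidden variables can be given values in $\mathbb N$ solving the system.*

*Proof.* Write the system as $Az=u$, where $z$ lists the hidden variables and $u$ is an affine function of the visible ones. The matrix $A$ has at most $d$ rows and entries in $\{-1,0,1\}$. Deleting repeated columns does not affect solvability, and leaves $g\le3^d$ columns. Every minor has absolute value at most $\Delta=d!$.

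Suppose that a solution exists, and let $z$ be the lexicographically least one. We claim that the columns $j$ with $z_j>\Delta$ are linearly independent. Otherwise, Cramer's rule applied to a minimal dependent subset gives an integer vector $e\neq0$ supported on these columns, with $Ae=0$ and all $|e_j|\le\Delta$. Then $z+e$ and $z-e$ are both solutions, and one of them precedes $z$.

Consequently, the system is solvable iff $u=p+A'\lambda$ for some $p\in\{Az':z'\in\{0,\dots,\Delta\}^g\}$, some matrix $A'$ of independent columns of $A$, and some vector $\lambda$ over $\mathbb N$. There are at most $(2g\Delta+1)^d$ vectors $p$. They can be listed by processing one column at a time and keeping the set of partial sums. There are at most $(g+1)^d$ choices of $A'$.

If $A'$ has no columns, the condition is $u=p$. Otherwise, choose rows of $A'$ forming a non-singular square matrix. Cramer's rule expresses the only possible $\lambda$ as an integer linear function of $u-p$, divided by the determinant. Integrality of $\lambda$ is then a set of congruences, while $\lambda\ge0$ and the remaining rows are linear conditions. The disjunction over all $p$ and $A'$ is the required formula. □

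**Lemma 6.** *Given two families of systems of total size $\ell$, the existence of a view defined by the first but not by the second is decidable in nondeterministic time $\ell^{O(1)}2^{d^{O(1)}}$. If there is such a view, there is one whose finite values have $\ell^{O(1)}2^{d^{O(1)}}$ bits and whose infinite values are below $\aleph_d$. The same holds when all values must be finite, or at most countable.*

*Proof.* Guess a shape. Lemmas 4 and 5 turn each system into a quantifier-free formula in the variables outside $X_1$. This formula does not depend on the cardinals $\kappa_j$, so we may take $\kappa_j=\aleph_{j-1}$. Combine these formulas to say that some system of the first family holds and none of the second does.

Congruences and their negations can be expressed with existential variables for quotients and remainders. Existential Presburger arithmetic is in NP, and its satisfiable formulas have solutions of polynomial bit length [6]. This gives both bounds. For finite views require $X_1=\emptyset$, and for countable views require $X_2=\emptyset$. □

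*Proof of Theorem 2.* Apply Lemma 6 to the family of Theorem 1 for $\varphi\wedge\neg\psi$ and the family of Corollary 1. By Proposition 1, the views in the difference are exactly the views of countermodels. Here $d$ is exponential and $\ell$ is doubly exponential, so $\ell^{O(1)}2^{d^{O(1)}}$ is doubly exponential. □

## D Proof of Theorem 3

We encode computations as numbers, construct TBoxes whose model sizes include all the incorrect encodings, and finally apply saturation [9]. Encoding by residues goes back to Stockmeyer and Meyer [18]. Its combination with Ingham's theorem is due to Grädel [10] and is also used by Haase [12].

Fix $L$ in 2NExp and a word $w$ of length $n$. The Cook–Levin construction, applied to a computation table of doubly exponential side, gives a CNF formula $\Phi_w$ that is satisfiable iff $w\in L$. Its variables state which symbol each cell holds, and are numbered by integers of exponentially many bits. Its clauses have bounded length and can be recognised in time exponential in $n$. It contains unit clauses, which describe the first row.

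By Ingham's theorem [13], there is a constant $i_0\ge2$ such that $[i^3,(i+1)^3)$ contains a prime for every $i\ge i_0$. A prime $p$ *belongs* to variable number $v\ge0$ if $\lfloor p^{1/3}\rfloor=i_0+v$. Every variable has a prime, different variables share none, and all these primes are odd.

A *test* is a pair $(q,a)$ with $1\le a\le q$ for which there are a clause $l_1\vee\dots\vee l_j$ of $\Phi_w$ and primes $p_1,\dots,p_j$ such that:

- $p_i$ belongs to the variable of $l_i$;
- $q=p_1\cdots p_j$;
- $p_i$ divides $a$ iff $l_i$ is negative.

A positive integer $m$ *fails* this test if $m\equiv a\pmod q$. Any unit clause gives a test, so tests exist.

**Lemma 7.** *If $m$ fails no test, then $\Phi_w$ has a satisfying assignment in which every true variable has a prime dividing $m$. If $\Phi_w$ is satisfiable, then arbitrarily large numbers fail no test.*

*Proof.* Choose one prime for each variable, and make the variable true iff this prime divides $m$. A false clause, with the chosen primes, would give a test that $m$ fails.

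Conversely, take a satisfying assignment. Let $m$ be the product of all primes belonging to true variables, multiplied by any power of $2$. If $m$ failed a test, all literals of the corresponding clause would be false. □

A non-empty word $d_0\dots d_{l-1}$ over $\{1,2\}$ denotes the number $\sum_id_i2^i$. Every positive integer has such a representation. We can construct in polynomial time a deterministic one-tape machine $\mathcal M_w$ that reads three such words, on three tracks. It accepts iff the first two words denote a test $(q,a)$ and the third encodes a clause and primes witnessing this. We assume that it never moves left of its first cell, and that it accepts by staying on that cell forever in an accepting state.

Primality is decidable in polynomial time [1]. Hence there is $k$, polynomial in $n$, such that every test is accepted in fewer than $2^k$ steps, with a suitable third word and an input shorter than $2^k$.

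A *counter* is a list of concept names read as a binary number. We use the following abbreviations.

- $r:C\Leftrightarrow D$ stands for $\exists r.\top\equiv C$, $\exists r^-.\top\equiv D$, $\mathrm{func}(r)$ and $\mathrm{func}(r^-)$. It makes $r$ a bijection from $C$ onto $D$.
- "$r$ copies $C$ to $D$" stands for $C\sqsubseteq\forall r.D$ and $\neg C\sqsubseteq\forall r.\neg D$.
- "$r$ preserves $C$" means that $r$ copies $C$ to $C$. Counters are copied and preserved bit by bit.
- "$r$ increments $X$" means that, for every $j$, $r$ copies the exclusive or of $X_j$ and $X_0\sqcap\dots\sqcap X_{j-1}$ to $X_j$.

A structure is *rooted* if $N$ is a singleton.

**The TBox $\mathcal T_0$.** Take a counter $J$ of $2k$ bits, with the axioms

$$N\equiv(J=0),\qquad\neg N\sqsubseteq\exists s^-.\top,\qquad\mathrm{func}(s),\qquad s\text{ increments }J.$$

In a rooted model, induction on the value of $J$ shows that each value occurs at most once. Every initial segment of the values gives a model. So the sizes of rooted models are exactly $1,\dots,4^k$.

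**The TBox $\mathcal T_1$.** It has three groups of axioms. The first builds a grid as in [19], with counters $X,Y$ of $k$ bits:

$$N\equiv G\sqcap(X=0)\sqcap(Y=0),$$

$$h:G\sqcap(X\ne\max)\Leftrightarrow G\sqcap(X\ne0),\qquad v:G\sqcap(Y\ne\max)\Leftrightarrow G\sqcap(Y\ne0).$$

Role $h$ increments $X$ and preserves $Y$, while $v$ increments $Y$ and preserves $X$. These roles give bijections between the $G$-elements at adjacent coordinates. A rooted model thus has exactly one such element, or *cell*, at each pair of coordinates.

The second group runs $\mathcal M_w$ on the grid. Each cell satisfies exactly one concept name $S_\gamma$, where $\gamma$ is a tape symbol, possibly paired with a state. Let $\mathrm{next}(\alpha,\gamma,\beta)$ be the next content of a cell holding $\gamma$ between neighbours $\alpha$ and $\beta$. Include

$$G\sqcap\exists h^-.S_\alpha\sqcap S_\gamma\sqcap\exists h.S_\beta\sqsubseteq\forall v.S_{\mathrm{next}(\alpha,\gamma,\beta)},$$

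and its variants for the border columns, where a missing neighbour counts as a blank cell without the head. Further inclusions require that, in row $0$:

- all tape symbols lie in $\{1,2,\square\}^3$, where $\square$ is the blank of a track;
- the first cell carries the initial state, and no other cell carries a state;
- the first cell has no blank track, and the last cell has only blank tracks;
- a blank on a track is followed along $h$ by a blank on that track.

Finally, the cell with $X=0$ and $Y=\max$ must carry the accepting state. The head cannot leave the grid in $2^k-1$ steps, so these axioms describe exactly the accepting computations that fit in it.

The third group counts the domain. It uses concept names $V$ (for *nodes*), $Q$ and $E$, and a counter $I$ of $k$ bits (the *level*). Include

$$N\equiv V\sqcap\neg Q\sqcap(I=0),\qquad V\sqsubseteq\exists e.\top,\qquad\top\sqsubseteq\forall e.(G\sqcap(Y=0)),$$

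and let $e$ copy $I$ to $X$. A node of level $i$ thus sees input cell $i$. Let $D^j_c$ be the union of the $S_\gamma$ that have $c$ on track $j$, and define

$$\mathit{Two}=V\sqcap\big((Q\sqcap\exists e.D^1_2)\sqcup(\neg Q\sqcap\exists e.D^2_2)\big),$$

$$\mathit{More}=V\sqcap\big((Q\sqcap\exists e.\exists h.\neg D^1_\square)\sqcup(\neg Q\sqcap\exists e.\exists h.\neg D^2_\square)\big).$$

The remaining axioms are

$$r_0:\mathit{More}\Leftrightarrow V\sqcap(I\ne0)\sqcap E,\qquad r_1:\mathit{More}\Leftrightarrow V\sqcap(I\ne0)\sqcap\neg E,\qquad r_2:\mathit{Two}\Leftrightarrow\neg V,$$

where $r_0$ and $r_1$ increment $I$ and preserve $Q$.

**Lemma 8.** *For finite $m\ge4^k$, the TBox $\mathcal T_1$ has a rooted model of size $m$ iff $m$ fails some test.*

*Proof.* In a rooted model, the first two tracks of row $0$ denote a test $(q,a)$. Let $d_0\dots d_{l-1}$ be the first track, and let $t$ be the number of $Q$-nodes of level $0$.

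A $Q$-node of level $i$ satisfies $\mathit{More}$ iff $i+1<l$. By the axioms for $r_0$ and $r_1$, there are $t2^i$ such nodes for $i<l$, and none for $i\ge l$. Through $r_2$, each of them accounts for one further element exactly when $d_i=2$. The $Q$-nodes and these further elements therefore number $\sum_it2^id_i=tq$.

The other nodes read the second track and have the single root $N$, so they account in the same way for $a$ elements. Every non-node is counted exactly once. Hence $m=tq+a$.

Conversely, suppose that $m$ fails $(q,a)$. Since $1\le a\le q$, we have $m=tq+a$ with $t\ge0$. Build $t$ trees for $q$ and one for $a$, as just described. Lay a grid with an accepting computation for $(q,a)$ over any $4^k$ of these $m$ elements, with its origin at the root of the last tree. Link each node of level $i$ by $e$ to input cell $i$. This is a rooted model of $\mathcal T_1$. □

Call a positive cardinal *covered* if it is the size of a rooted model of $\mathcal T_0$ or $\mathcal T_1$. As tests exist, $\mathcal T_1$ has arbitrarily large finite rooted models. By compactness and the Löwenheim–Skolem theorem, all infinite cardinals are covered. Therefore:

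$$m\text{ is not covered}\iff m\text{ is finite, }m>4^k,\text{ and }m\text{ fails no test.} \tag{8}$$

**The TBox $\mathcal T_w$.** Take new concept names $Z,B$ and a new role $u$. Keep all functionality statements of $\mathcal T_0$ and $\mathcal T_1$. Replace each inclusion $C\sqsubseteq D$ of $\mathcal T_0$ by $C\sqcap B\sqsubseteq D\sqcup Z$, and each one of $\mathcal T_1$ by $C\sqcap\neg B\sqsubseteq D\sqcup Z$. Add:

- $\top\sqsubseteq\exists u.N$, and $u$ preserves $B$;
- every role name, including $u$, preserves $Z$;
- $Z\sqsubseteq A$ for every concept name $A\ne N$.

Minimising $N$ lets it play the part of a nominal, as in [5].

**Lemma 9.** *For a cardinal $m>0$, the TBox $\mathcal T_w$ has a minimal model with $|Z|=m$ iff $m$ is not covered. In that case it has such a model of size $m$.*

*Proof.* Suppose that $m$ is not covered. On a domain of size $m$, let $N=\{o\}$ and let all other concept names hold everywhere. Let $u$ lead from every element to $o$, and leave the other roles empty. This is a model of $\mathcal T_w$.

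In any smaller model, $N$ is non-empty and hence equals $\{o\}$. Through $u$, every element then agrees with $o$ on $Z$ and $B$. If $Z$ holds everywhere, no concept name has changed, so the model is not smaller. If $Z$ is empty, we have a rooted model of $\mathcal T_0$ or $\mathcal T_1$ of size $m$, which is impossible. So the original model is minimal.

Now let $\mathfrak A$ be a model in which $|Z^{\mathfrak A}|$ is covered. No role connects $Z^{\mathfrak A}$ with its complement. Thus $Z^{\mathfrak A}$ contains some $o\in N^{\mathfrak A}$, and the complement, if non-empty, is a model by itself.

Replace the structure on $Z^{\mathfrak A}$ by a model of $\mathcal T_0$ or $\mathcal T_1$ with $N=\{o\}$. On this part, make $B$ full in the first case and empty in the second, let $u$ lead to $o$, and leave $Z$ and all unused predicates empty. The new part satisfies $\mathcal T_w$, and $\mathcal{ALCIF}$ TBoxes are preserved under disjoint unions. No concept name has grown, since all names other than $N$ held throughout $Z^{\mathfrak A}$. As $Z$ has become empty, $\mathfrak A$ is not minimal. □

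*Proof of Theorem 3.* The TBox $\mathcal T_w$ is computable in polynomial time. By Lemma 7 and (8), we have $w\in L$ iff some positive cardinal is not covered, and any such cardinal is finite. Lemma 9 gives the three equivalences. □

## E Proofs of the Main Theorem and Proposition 2

*Proof of the Main Theorem.* For consequence, membership follows from Theorem 2. Hardness follows from Theorem 3 with $\psi=\forall x\,\neg Z(x)$, over each of the three classes of structures.

Querying and consequence reduce to each other as in [15]. In one direction, write the database as a conjunction of its atoms and of inequalities between its constants. In the other, $\varphi\models_{\sf CP}\psi$ iff $\varphi\wedge(\psi\to P(c))\models_{\sf CP}P(c)$, for a fresh constant $c$ and a fresh varying predicate $P$. □

*Proof of Proposition 2.* Apply Appendix D to a machine accepting every word, using a computation table of side $2^{2^n}$. A finite countermodel exists by Theorem 3. In any countermodel, Lemma 9 and (8) show that $m=|Z|$ is finite and fails no test. Every satisfying assignment of $\Phi_w$ makes one variable true for each cell of the table. By Lemma 7, $m$ has at least $2^{2^n}$ distinct prime factors, so $m\ge2^{2^{2^n}}$. □

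## F Proof of Theorem 4

Circumscribed querying is $\Pi^p_2$-hard in data complexity already for FO² [15]. We show that the existence of a countermodel is in $\Sigma^p_2$.

Let $C$ be the set of constants of $\mathcal D$, and let $n=|C|$. Eliminate constants from $\varphi$ and $\psi$ as in Section 2, adding $P_c(c)$ to $\mathcal D$ when an eliminated constant $c$ lies in $C$. The signature, $\delta$ and $\theta$ do not depend on $\mathcal D$.

For $\chi\in\{\varphi,\varphi\wedge\neg\psi\}$ and $g:C\to2^U$, let $\mathrm{VW}[\chi,g]$ contain the views of those models of $\chi\wedge\mathcal D$ in which each $c$ has world $g(c)$. By Lemmas 1–3, this class is defined by the systems of the frames in which $K$ contains $C$, satisfies $\mathcal D$, agrees with $g$, and has at most $n+\theta t$ elements.

We first reduce these systems to constant width. Call a profile *attached* if some $\tau_c^{-1}$ is sending. Exactly the attached profiles occur in (4), so their values sum to at most $\delta|K|$. Unattached profiles with the same pair $(\pi,\mu)$ occur in the same positions in all equations, so a solution needs only one of them. The number of pairs $(\pi,\mu)$ is constant.

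A *certificate* consists of:

- a frame as above;
- a multiset of at most $\delta|K|$ attached profiles satisfying (4);
- at most one unattached profile for each pair $(\pi,\mu)$.

Its system is obtained from (5)–(7) by substituting the given multiplicities for the attached profiles, substituting $0$ for all unlisted profiles, and naming the remaining variables $z_{\pi,\mu}$. The systems of all certificates define $\mathrm{VW}[\chi,g]$.

Certificates have polynomial size and can be checked in polynomial time. Their systems have boundedly many equations, variables from a fixed finite set, and constants in $O(n)$. There are only polynomially many systems of this form. We can list them and ask an NP oracle which ones come from a certificate. This computes a family of constant width defining $\mathrm{VW}[\varphi\wedge\neg\psi,g]$.

Next, consider a model of $\varphi\wedge\mathcal D$ with view $\mathbb W$ whose constants have worlds $g$. It is non-minimal iff there are $g':C\to2^U$ and $\mathbb S$ satisfying conditions 2–4 of Definition 3 such that

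$$\mathbb S^t=\mathbb W,\qquad\mathbb S^h\in\mathrm{VW}[\varphi,g'],\qquad\mathbb S(H,T)\ge|\{c\in C:g'(c)=H,\ g(c)=T\}|\ \text{ for all }H,T.$$

The proof is that of Proposition 1. The inequalities allow us to place each $c$ in the part $\langle g'(c),g(c)\rangle$ of both structures and map it to itself.

Apply the construction of Corollary 1 to the systems of certificates for $\varphi$ and $g'$, and add these inequalities. The resulting systems again have boundedly many equations and variables, and constants in $O(n)$. An NP oracle decides whether a given system arises in this way, by guessing $g'$, $Y^-$, $Y^+$ and a certificate. This computes a family of constant width that characterises non-minimality for the given $g$.

To find a countermodel, guess $g$, compute the two families with the oracle, and apply Lemma 6. Since $d$ is constant, the whole procedure runs in nondeterministic polynomial time with an NP oracle. □
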